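\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\MM}{\mathfrak{MM}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Cohomology of moduli of curves with symmetries]
{Genus stabilization with optimal slope for the cohomology of moduli spaces of curves with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

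\begin{abstract}
Catanese, L\"onne and Perroni proved that a homological invariant $\e$ classifies the components of the moduli space of curves with a faithful action of a finite group $G$, once the genus $g'$ of the quotient is large.

We extend their theorem from $H^0$ to all degrees. For every finite group and every branching, we compute the $k$-th rational cohomology group of each component as soon as $g'\geq \frac32(k+1)+|G|$. The slope $\frac32$ is optimal for every $G$. For coverings of surfaces with boundary we prove integral homological stability in the same range.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the stable cohomology of the moduli spaces of curves with a given finite symmetry group, and the slope of the range in which stabilization takes place.

We first recall the situation without symmetries. Let $\mathfrak M_{g',d}$ be the moduli space of curves of genus $g'\geq2$ with $d$ ordered marked points. It carries the classes $\kappa_i$ of degree $2i$, which we pull back from $\mathfrak M_{g'}$, and the cotangent classes $\psi_j$ of degree $2$. Harer \cite{Har} proved that its cohomology stabilizes. By the theorem of Madsen and Weiss \cite{MW}, together with \cite{Loo} and the improved ranges of \cite{Bol,RW1}, the map
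\begin{equation}\label{mumford}
\QQ[\kappa_1,\kappa_2,\dots]\otimes\QQ[\psi_1,\dots,\psi_d]\longrightarrow H^*(\mathfrak M_{g',d};\QQ)
\end{equation}
is an isomorphism in degrees $k\leq(2g'-2)/3$.

Now let $G$ be a finite group. We denote by $\MM(G;g',d)$ the moduli space of curves $C$ with a faithful $G$-action, up to equivariant isomorphism, such that $C'=C/G$ has genus $g'$ and $C\to C'$ has $d$ branch points. Each component has a numerical invariant $\nu=(n_\sC)$, where $n_\sC$ counts the local monodromies in the conjugacy class $\sC$. It also has a finer homological invariant $\e$, which is recalled in Section 2.

\begin{theo}[Catanese--L\"onne--Perroni \cite{CLP1}]\label{clp}
Given $G$ and $d$, for $g'\gg0$ the invariant $\e$ is a bijection from the set of components of $\MM(G;g',d)$ to the set of admissible classes.
\end{theo}

This is \cite[Thm.~3.4]{CLP1}. It is stated there modulo $\Aut(G)$, but the proof uses only mapping classes and gives the form above. The unramified case is due to Dunfield and Thurston \cite{DT}; see also \cite{Sam}.

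Theorem \ref{clp} is a statement about $H^0$, and its authors proposed to extend it to higher degrees. They began this program in \cite{CLP2}, for a variant of the moduli space in which an orbit is framed. For unramified coverings of a surface with one boundary circle, an explicit range is known.

\begin{theo}[Putman {\cite[Thm.~C]{Put}}]\label{putman}
Let $S$ have genus $g'$ and one boundary circle, and let $\mu\colon\pi_1(S)\to G$. If
$$g'\geq(|G|+2)k+2|G|+2,$$
then adding a handle with trivial monodromy induces an isomorphism on the $k$-th homology of the stabilizer of $\mu$ in the mapping class group.
\end{theo}

For $G$ abelian of rank $r$, Putman replaces $|G|$ by $r$. In both cases the slope grows with the group. We show that the group affects only the additive constant, and we treat closed curves with arbitrary branching. Put
$$\Sym_\nu=\prod_\sC\Sym_{n_\sC}\subset\Sym_d,\qquad
\sR_\nu=\QQ[\kappa_1,\kappa_2,\dots]\otimes\QQ[\psi_1,\dots,\psi_d]^{\Sym_\nu}.$$

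\begin{theo}\label{intro}
Let $g'\geq\frac32(k+1)+|G|$ and let $d$ be arbitrary. Then the components of $\MM(G;g',d)$ correspond bijectively to the admissible classes $\e$. The rational cohomology of a component with numerical invariant $\nu$ coincides with $\sR_\nu$ in degrees at most $k$.
\end{theo}

The slope $\frac32$ cannot be lowered for any $G$ or any $\e$ (Remark \ref{sharp}). The main step, Theorem \ref{stab}, holds with integer coefficients. It gives Theorem \ref{putman} in the range of Theorem \ref{intro}, for any number of boundary circles.

For a subset $U\subset G$ we consider the complex of arcs whose monodromy lies in $U$. For $U=G$ this is the disordered arc complex of Harr, Vistrup and Wahl \cite{HVW}, whose connectivity has the right slope. We then remove the elements of $U$ one at a time, and prove that each removal shifts the vanishing line without changing its slope.

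Arc complexes labelled by monodromy go back to Ellenberg, Venkatesh and Westerland \cite{EVW}. The idea of killing stabilization operators one by one, and of using the braid relations among them to force vanishing, comes from work on Hurwitz spaces by Randal-Williams \cite{RW2} and by Landesman and Levy \cite{LL}. The stable homology is identified by a theorem of Galatius and Randal-Williams \cite{GRW1}.

We do not determine the best additive constant. It is at most $|G|+\frac32$, and for elementary abelian $2$-groups it is at least $\log_2|G|$. It would be interesting to know whether a logarithmic constant is compatible with the slope $\frac32$.

\section{The $\e$-invariant and the spaces of coverings}

A $G$-covering $C\to C'$ is described by a Hurwitz generating system
$$v=(c_1,\dots,c_d;a_1,b_1,\dots,a_{g'},b_{g'}).$$
Its entries generate $G$ and satisfy $c_i\neq1$ and $\prod c_i\prod[a_j,b_j]=1$. The mapping class group $\Map(g',d)$, which may permute the branch points, acts on such systems taken up to conjugation. The orbits correspond to the components of $\MM(G;g',d)$. If $\Lambda_v$ is the stabilizer of the class of $v$, the component $\MM_v$ is the quotient of the Teichm\"uller space $\mathcal T_{g',d}$ by $\Lambda_v$. Hence
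\begin{equation}\label{group}
H^*(\MM_v;\QQ)=H^*(\Lambda_v;\QQ).
\end{equation}

\begin{definition}[{\cite[Sec.~2]{CLP1}}]
Write $G=F/R$, with $F$ free on symbols $\hat x$, $x\in G$. For a union $\Gamma$ of nontrivial conjugacy classes, let $G_\Gamma$ be the quotient of $F/[F,R]$ by the relations $\hat a\hat b=\hat b\hat c$, where $a\in\Gamma$ and $ab=bc$. Let $K_\Gamma=\ker(G_\Gamma\to G)$. Taking for $\Gamma$ the union of the classes of the $c_i$, one sets
$$\e(v)=\prod\hat c_i\prod[\hat a_j,\hat b_j]\in K_\Gamma.$$
We call an element of $K_\Gamma$ \emph{admissible} if its image in $G_\Gamma^{ab}$ has the form $\sum_{\sC\subset\Gamma}n_\sC[\sC]$, with all $n_\sC\geq1$ and $\sum n_\sC=d$.
\end{definition}

\subsection{Coverings of surfaces with boundary}

From now on $S$ is a compact connected oriented surface with nonempty boundary. It comes with a finite set $P\subset\partial S$ of base points meeting every boundary circle. The group $\Map(S)$ consists of the mapping classes fixing $\partial S$ pointwise. Paths are composed from left to right, and homology is integral unless stated otherwise.

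\begin{definition}
A \emph{covering} of $S$ is a homomorphism $\rho$ from the fundamental groupoid $\pi_1(S,P)$ to $G$. Equivalently, it is an isomorphism class of principal $G$-bundles trivialized over $P$, not necessarily connected. Let $X(S)$ be the set of coverings, and let $\sM(S)$ be its homotopy quotient by $\Map(S)$.

The \emph{boundary condition} of $\rho$ is its restriction $\beta$ to $\pi_1(\partial S,P)$. We write $\sM^c(S,\beta)\subset\sM(S)$ for the union of the components given by connected coverings with boundary condition $\beta$.
\end{definition}

The component of $\rho$ is a classifying space for its stabilizer, and
$$H_k(\sM(S))=H_k(\Map(S);\ZZ[X(S)]).$$
Adding a point to $P$ replaces $X(S)$ by $X(S)\times G$, where the second factor records the value on a boundary arc and carries the trivial action. So the choice of $P$ will not matter.

Inner automorphisms act trivially on group homology. Therefore a diffeomorphism between two surfaces identifies the above homology groups in a way which depends only on its restriction to the boundary.

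Let $W$ be a cobordism with incoming boundary $\partial S$ and nonempty outgoing boundary, equipped with a covering. Gluing defines a map $W_*$ into $H_k(\sM(S\cup W))$, from the summand of $H_k(\sM(S))$ with the matching boundary condition. It depends only on the isomorphism class of $W$ and its covering relative to the boundary, and it respects composition. Attaching bands to $S$ is a special case, after adding a collar.

\begin{definition}
Let $S^+$ be the boundary connected sum of $S$ with a one-holed torus, along an interval $J\subset\partial S\setminus P$. The \emph{stabilization} $\tau\colon\sM(S)\to\sM(S^+)$ extends each covering trivially over the torus.
\end{definition}

The map $\tau$ preserves boundary conditions, and $\tau\rho$ is connected if and only if $\rho$ is. It corresponds to appending $(1,1)$ to a Hurwitz system, which does not change $\e$. We also write $\tau$ for the induced map in homology. The first part of the next lemma is the pigeonhole argument of \cite[Prop.~6.16]{DT}.

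\begin{lemma}\label{handle}
Let $W$ be a cobordism with a covering, and let $W_0$ be a component of $W$ of genus at least $|G|^2$.
\begin{itemize}
\item[(i)] The covering is trivial over some one-holed torus in $W_0$.
\item[(ii)] There is a cobordism $W'$ with a covering such that $W_*=W'_*\tau=\tau W'_*$. Here $\tau$ may be performed at any incoming, respectively outgoing, circle of $W_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take standard generators $\alpha_i,\beta_i$ of a subsurface of genus $|G|$ with one boundary circle. Two of the $|G|+1$ partial products of the $\alpha_i$ have the same monodromy. Hence some $\alpha_i\alpha_{i+1}\cdots\alpha_j$ has trivial monodromy. This is a simple closed curve meeting $\beta_i$ once.

Doing this in $|G|$ disjoint subsurfaces, we find $|G|$ disjoint handles in which every $\beta_i$ can be chosen with trivial monodromy. Apply the argument once more to these handles. We get two curves with trivial monodromy which meet once, and their regular neighbourhood proves (i).

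For (ii), collapse this torus to a point and call the result $W'$. The covering is pulled back from $W'$, and an isotopy of $W'$ moves the point into the collar of any of the circles in question.
\end{proof}

\section{The main Theorem}

Forgetting the covering, but remembering the classes of the local monodromies, gives a map $\MM_v\to\mathfrak M_{g',d}/\Sym_\nu$. By \eqref{mumford} we obtain a natural homomorphism $\sR_\nu\to H^*(\MM_v;\QQ)$. The precise form of Theorem \ref{intro} is as follows.

\begin{theo}\label{main}
Let $G$ be a finite group, let $d,k\geq0$, and assume
$$g'\geq\tfrac32(k+1)+|G|.$$
\begin{itemize}
\item[(i)] The invariant $\e$ is a bijection from the set of components of $\MM(G;g',d)$ to the set of admissible classes.
\item[(ii)] For every component, the map $\sR_\nu\to H^*(\MM_v;\QQ)$ is an isomorphism in degrees at most $k$.
\end{itemize}
\end{theo}

We deduce it from two results on surfaces with boundary. The first gives the range.

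\begin{theo}\label{stab}
Let $S$ have genus $g$. The map $\tau\colon H_k(\sM(S))\to H_k(\sM(S^+))$ is surjective if $g\geq\frac32k+|G|$, and bijective if $g\geq\frac32(k+1)+|G|$.
\end{theo}

The second gives the stable value. Here $MTSO(2)$ is the Thom spectrum of the negative of the universal oriented plane bundle, and $\Omega^\infty_0$ denotes a component of the infinite loop space.

\begin{theo}\label{value}
Let $S$ have genus $g\geq\frac32(k+1)+|G|$, and let $\beta$ be a boundary condition.
\begin{itemize}
\item[(i)] Attach a band to $S$, with any fixed monodromy along it. If $S'$ and $\beta'$ are the resulting surface and boundary condition, then $H_k(\sM^c(S,\beta))\to H_k(\sM^c(S',\beta'))$ is an isomorphism.
\item[(ii)] Each component of $\sM^c(S,\beta)$ has the same $k$-th homology group as $\Omega^\infty_0(MTSO(2)\wedge BG_+)$.
\end{itemize}
\end{theo}

These theorems are proved in Sections 4 and 5.

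\begin{proof}[Proof of Theorem \ref{main}]
Put $d'=\max(d,1)$. Let $S$ be obtained from $C'$ by removing discs around the branch points, or around one auxiliary point if $d=0$. Take one base point on each boundary circle.

(i) Consider the connected coverings of $S$ whose boundary monodromies are all nontrivial if $d>0$, and trivial if $d=0$. The group $G^{d'}\rtimes\Sym_{d'}$ acts on the set of their $\Map(S)$-orbits, by changing trivializations and permuting circles. The quotient is the set of components of $\MM(G;g',d)$.

On orbits $\tau$ is equivariant, because the trivial handle can be moved anywhere. By Theorem \ref{stab} in degree $0$, stabilization is therefore bijective on components for all $g'\geq|G|+\frac32$. Since it preserves $\e$, the claim follows from Theorem \ref{clp}.

(ii) Let $\rho\in X(S)$ represent $v$, and let $\widetilde O$ be its $\Map(S)$-orbit. The space $BG$ is rationally acyclic. So Theorem \ref{value}(ii), applied to $G$ and to the trivial group, shows that $\Map(S)$ and the stabilizer of $\rho$ have the same finite Betti numbers in degrees at most $k$. Representations of finite groups over $\QQ$ are semisimple, so Shapiro's lemma gives
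$$H^j(\Map(S);\QQ[\widetilde O]/\QQ)=0\qquad(j\leq k).$$

Let $O$ be the orbit of the conjugacy class of $v$ under the pure mapping class group $\PMap(g',d)$, and put $V=\QQ[O]/\QQ$. As $O$ is a quotient of $\widetilde O$, the module $V$ is a summand of $\QQ[\widetilde O]/\QQ$. Thus $H^j(\Map(S);V)=0$ for $j\leq k$.

In the central extension
$$1\to\ZZ^{d'}\to\Map(S)\to\PMap(g',d')\to1$$
the kernel acts trivially on $V$. By the Hochschild--Serre spectral sequence, the lowest nonzero group $H^j(\PMap(g',d');V)$ injects into $H^j(\Map(S);V)$. Hence $H^j(\PMap(g',d');V)=0$ for $j\leq k$.

If $d=0$, pull-back from $\PMap(g',0)$ to $\PMap(g',1)$ is injective on cohomology with coefficients in $V$. Indeed, multiplying a pulled back class by $\psi_1$ and integrating along the fibre returns $2g'-2$ times the class. In all cases, therefore, $H^j(\PMap(g',d);V)=0$ for $j\leq k$. This means that restriction
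$$H^j(\PMap(g',d);\QQ)\to H^j(\Lambda_v\cap\PMap(g',d);\QQ)$$
is an isomorphism for $j\leq k$. By \eqref{mumford} and \eqref{group}, it remains to show that the image of $\Lambda_v$ in $\Sym_d$ is $\Sym_\nu$.

The image is clearly contained in $\Sym_\nu$. Conversely, take two circles with conjugate monodromies, and choose the trivializations so that the monodromies are equal. Glue a pair of pants to these circles, with monodromy $1$ along an arc joining their base points. A half twist of the pair of pants, corrected by a boundary twist, exchanges the two circles and preserves its covering.

Extend this map by a diffeomorphism $\phi$ of $S$ which fixes the other circles. Then $\rho$ and $\phi\rho$ lie in the same orbit after gluing. Gluing the pair of pants amounts to attaching a band, so by Theorem \ref{value}(i) in degree $0$ they already lie in the same $\Map(S)$-orbit. Thus the transposition of the two branch points is induced by an element of $\Lambda_v$.
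\end{proof}

\begin{rem}\label{sharp}
Morita \cite{Mor} proved that $\kappa_1,\dots,\kappa_{\lfloor g'/3\rfloor}$ generate the subalgebra of $H^*(\mathfrak M_{g'};\QQ)$ generated by all the $\kappa_i$. This gives a relation in degree $2\lfloor g'/3\rfloor+2$, and the relation pulls back to every $\MM_v$. So for even $k\geq2$, statement (ii) fails for every component when $g'=\frac32k-1$.

The additive constant must depend on $G$. Take $G=(\ZZ/2)^r$, $d=0$ and $\e=0\in H_2(G)$. Then $H^1(G;\ZZ/2)$ embeds as an isotropic subspace of $H^1(C';\ZZ/2)$, so (i) requires $g'\geq r$.
\end{rem}

\begin{rem}
The unmarked space of \cite{CLP1}, the quotient of the fixed locus in Teichm\"uller space by the normalizer of $G$, is by (i) the quotient of $\MM_v$ by the stabilizer of $\e(v)$ in $\Aut(G)$. In the range of the theorem its cohomology is the ring of invariants of this stabilizer in $\sR_\nu$. The stabilizer acts through its permutation of the conjugacy classes.
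\end{rem}

\section{Proof of Theorem \ref{stab}}

We build $S$ one band at a time, as in \cite{HVW}. Let $S_0$ be a planar surface with as many boundary circles as $S$. One circle carries two base points $b_0,b_1$, and the interval $J$ lies just after $b_0$ for the boundary orientation. Each other circle carries one base point.

Given $S_{n-1}$, obtain the oriented surface $S_n$ by attaching a band along two short intervals lying just before $b_0$ and just before $b_1$. Let $e_n$ be the arc from $b_0$ to $b_1$ through the new band. Then $X(S_n)=X(S_{n-1})\times G$, the second coordinate being $\rho(e_n)$.

The surface $S_n$ has genus $\lfloor n/2\rfloor$. The points $b_0,b_1$ lie on one circle for $n$ even, and on two circles for $n$ odd. We may assume that $S=S_{2g}$. The surfaces $S_n^+$ are obtained from $S_0^+$ by attaching the same bands.

A \emph{system} of length $p\geq0$ is a sequence $(a_1,\dots,a_p)$ of isotopy classes of arcs from $b_0$ to $b_1$ with the following properties. The arcs have disjoint interiors and connected complement. They occur in the given order at both $b_0$ and $b_1$, when one turns around the point starting from the part of the boundary that precedes it.

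The nonempty systems are the simplices of the \emph{disordered arc complex}. We use three facts from \cite{HVW}.

\begin{itemize}
\item[(A1)] If the surface has genus $h$ and $b_0,b_1$ lie on $r\in\{1,2\}$ circles, the complex is $\frac{2h+r-5}{3}$-connected. Thus it is $\frac{n-4}{3}$-connected for $S_n$, and $\frac{n-2}{3}$-connected for $S_n^+$.

\item[(A2)] For $s\leq n$, the group $\Map(S_n)$ is transitive on systems of length $s$. Cutting along $(e_n,\dots,e_{n-s+1})$ gives $S_{n-s}$. So the stabilizer of this system is $\Map(S_{n-s})$, and the systems which begin with it correspond to the systems of $S_{n-s}$. The same holds for $S_n^+$.

\item[(A3)] The closed curve through the last two bands crosses each of $e_n,e_{n-1}$ once. A Dehn twist $\theta$ about it, in the suitable direction, satisfies
$$\theta(e_n)=e_{n-1},\qquad\theta(e_{n-1})=e_{n-1}e_n^{-1}e_{n-1}.$$
It centralizes $\Map(S_{n-2}^+)$ and fixes the paths and systems of $S_{n-2}^+$.
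\end{itemize}

Fact (A1) is the connectivity theorem of \cite{HVW}. Fact (A2) follows from the classification of surfaces. The last assertion of (A3) holds because the curve misses $S_{n-2}^+$ once the latter is shrunk slightly near the feet of the bands.

\subsection*{1st step: arcs with monodromy in a subset}

Let $U\subset G$. Let $C_U(S_n)$ be the chain complex with a basis in degree $p\geq0$ consisting of the symbols $(\rho;a_1,\dots,a_p)$, where $\rho\in X(S_n)$, the $a_i$ form a system, and $\rho(a_i)\in U$ for all $i$. The differential is the alternating sum of the omissions of one arc. This is a complex of $\Map(S_n)$-modules.

Define $C_U(S_n^+)$ in the same way. Stabilization gives a map between the two complexes, and we put
\begin{align*}
K_U(n)&=\operatorname{Cone}\Big(\Ind_{\Map(S_n)}^{\Map(S_n^+)}C_U(S_n)\to C_U(S_n^+)\Big),\\
\sH^U_k(n)&=\mathbb H_k\big(\Map(S_n^+);K_U(n)\big),
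\end{align*}
where $\mathbb H$ is hyperhomology. For $U=\emptyset$ only the empty system occurs. Hence $\sH^\emptyset_k(n)$ is the relative homology group of $\tau\colon\sM(S_n)\to\sM(S_n^+)$. Theorem \ref{stab} is therefore the case $U=\emptyset$, $n=2g$ of the following statement.

\begin{prop}\label{key}
For every $U\subset G$ we have $\sH^U_k(n)=0$ if $n\geq3k+2|G\setminus U|$.
\end{prop}

For $y\in G$, extending coverings by $\rho(e_n)=y$ gives an equivariant chain map $K_U(n-1)\to K_U(n)$. We denote the induced operator by
$$m_y\colon\sH^U_k(n-1)\to\sH^U_k(n).$$

\begin{lemma}\label{ops}
\begin{itemize}
\item[(i)] $\sH^G_k(n)=0$ if $n\geq3k$.
\item[(ii)] $m_y=0$ if $y\in U$.
\item[(iii)] $m_ym_x=m_{yx^{-1}y}\,m_y$ for all $x,y\in G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The complex $C_G$ is a direct sum of copies of the augmented chain complex of the disordered arc complex, shifted up by one. By (A1), $C_G(S_n^+)$ is exact in degrees at most $k$, and $C_G(S_n)$ is exact in degrees at most $k-1$. So the cone is exact in degrees at most $k$, and its hyperhomology vanishes there.

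(ii) Inserting $e_n$ at the front of a system is an equivariant null-homotopy. It commutes with stabilization, so it passes to the cone.

(iii) Suppose that $\rho$ takes the values $(y,x)$ on $(e_n,e_{n-1})$. By (A3), $\theta\rho=\rho\circ\theta^{-1}$ takes the values $(yx^{-1}y,y)$. Thus the two chain maps differ by the action of $\theta$. Since $\theta$ centralizes $\Map(S_{n-2}^+)$, they induce the same map on hyperhomology.
\end{proof}

\begin{lemma}\label{ss}
For $U\subset U'\subset G$ there is a first quadrant spectral sequence converging to $\sH^{U'}_{s+q}(n)$, with
$$E^1_{0,q}=\sH^U_q(n),\qquad
E^1_{s,q}=\bigoplus_{(U')^{s-1}\times(U'\setminus U)}\sH^U_q(n-s)\quad(1\leq s\leq n).$$
On the summand of $E^1_{1,q}$ indexed by $y$, the differential $d^1$ is $\pm m_y$. If $U'=U\cup\{y\}$ with $y\notin U$ and $yU^{-1}y=U$, and if $n\geq2$, then $d^1\colon E^1_{2,q}\to E^1_{1,q}$ is zero.
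\end{lemma}

\begin{proof}
Let $F_s\subset C_{U'}$ be spanned by the symbols with $\rho(a_i)\in U$ for all $i>s$. These are subcomplexes, they are compatible with stabilization, and $F_0=C_U$.

For $s\geq1$, the quotient $F_s/F_{s-1}$ is spanned by the symbols whose last arc with monodromy outside $U$ is $a_s$. Omitting one of $a_1,\dots,a_s$ gives an element of $F_{s-1}$. So the differential of the quotient only omits later arcs. By (A2), the corresponding graded piece of $K_{U'}(n)$ is a sum of copies of
$$\Ind_{\Map(S_{n-s}^+)}^{\Map(S_n^+)}K_U(n-s),$$
shifted by $s$ and indexed by $(\rho(a_1),\dots,\rho(a_s))$. Shapiro's lemma gives the $E^1$-term. For $s=1$ the differential omits $e_n$, and this is $\pm m_y$.

For the last assertion, consider the summand of $E^1_{2,q}$ with $(a_1,a_2)=(e_n,e_{n-1})$ and monodromies $(x,y)$. Omitting $a_1$ leaves $e_{n-1}$ as the first arc. We move it back to $e_n$ by $\theta^{-1}$, and $\theta^{-1}\rho$ takes the values $(y,yx^{-1}y)$ on $(e_n,e_{n-1})$. So this face contributes $m_{yx^{-1}y}$.

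If $x\in U$, this operator is zero by Lemma \ref{ops}(ii), and omitting $a_2$ gives an element of $F_0$. If $x=y$, omitting $a_2$ contributes $m_y$ with the opposite sign, and the two terms cancel.
\end{proof}

\subsection*{2nd step: vanishing without a range}

The next lemma is a qualitative form of Theorem \ref{putman}, for any number of boundary circles.

\begin{lemma}\label{weak}
For given $U$ and $k$, we have $\sH^U_k(n)=0$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{ss} for $\emptyset\subset U$, it is enough to treat $U=\emptyset$. We use induction on $k$. For $n$ large, in the spectral sequence of $\emptyset\subset G$ the abutment vanishes in degree $k$, and $E^1_{s,k+1-s}=0$ for $s\geq2$. Hence
$$\sH^\emptyset_k(n)=\sum_y m_y\sH^\emptyset_k(n-1).$$
So it suffices to show that all sufficiently long products of the operators $m_y$ vanish.

A product $m$ of $\ell$ operators is induced by attaching $\ell$ bands. The component of this cobordism containing the bands has Euler characteristic $-\ell$ and at most four boundary circles. For $\ell\geq2|G|^2+2$, Lemma \ref{handle} applies to it, for each boundary condition. Thus, on the absolute groups $H_*(\sM(\,\cdot\,))$, the map $m$ kills the kernel of $\tau$, and its image lies in the image of $\tau$.

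The exact sequence of the pair exhibits $\sH^\emptyset_k$ as an extension of the kernel of $\tau$ in degree $k-1$ by the cokernel of $\tau$ in degree $k$. Since $m$ is zero on both, every product of $2\ell$ operators is zero on $\sH^\emptyset_k$.
\end{proof}

\subsection*{3rd step: removing the elements one at a time}

\begin{proof}[Proof of Proposition \ref{key}]
We use descending induction on $U$, starting from Lemma \ref{ops}(i). Let $U\neq G$, and put $c=2|G\setminus U|\geq2$. For this $U$ we use induction on $k$, the groups being zero for $k<0$. We may therefore assume:
\begin{align}
\sH^{U\cup\{y\}}_j(n)&=0&&\text{for $y\notin U$, all $j$, and $n\geq3j+c-2$},\label{big}\\
\sH^U_j(n)&=0&&\text{for $j<k$ and $n\geq3j+c$}.\label{low}
\end{align}

We first claim that for every $y\notin U$,
\begin{equation}\label{onto}
m_y\colon\sH^U_k(n-1)\to\sH^U_k(n)\ \text{ is surjective if }\ n\geq3k+c-1.
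\end{equation}
Consider the spectral sequence of $U\subset U\cup\{y\}$. Its abutment vanishes in degree $k$ by \eqref{big}. The differentials into position $(0,k)$, other than $d^1=\pm m_y$, start at the positions $(s,k+1-s)$ with $2\leq s\leq k+1$. Here $s\leq n$ and
$$n-s\geq3k+c-1-s\geq3(k+1-s)+c.$$
So these terms vanish by \eqref{low}, and \eqref{onto} follows.

\smallskip
\noindent\emph{Case 1: there are $x,y\notin U$ with $yx^{-1}y\in U$.}

Let $n\geq3k+c$. Applying \eqref{onto} twice, we see that $m_ym_x$ maps onto $\sH^U_k(n)$. On the other hand $m_ym_x=m_{yx^{-1}y}m_y=0$ by Lemma \ref{ops}. Hence $\sH^U_k(n)=0$.

\smallskip
\noindent\emph{Case 2: there are no such $x,y$.}

Fix $y\notin U$. The involution $x\mapsto yx^{-1}y$ of $G$ preserves $G\setminus U$, so it preserves $U$. Let $n\geq3k+c+1$, and consider again the spectral sequence of $U\subset U\cup\{y\}$. The term $E^1_{1,k}$ is the single group $\sH^U_k(n-1)$.

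The differential $d^1$ into this term is zero by Lemma \ref{ss}. The higher differentials into it start at the positions $(s,k+2-s)$ with $3\leq s\leq k+2$. These terms vanish by \eqref{low}, since $s\leq n$ and
$$n-s\geq3k+c+1-s\geq3(k+2-s)+c.$$
Hence the kernel of $m_y$ on $\sH^U_k(n-1)$ is $E^\infty_{1,k}$. This is a subquotient of $\sH^{U\cup\{y\}}_{k+1}(n)$, which is zero by \eqref{big}.

So for every $n\geq3k+c$, all the maps
$$\sH^U_k(n)\xrightarrow{m_y}\sH^U_k(n+1)\xrightarrow{m_y}\sH^U_k(n+2)\to\cdots$$
are injective. By Lemma \ref{weak} the groups are eventually zero. Hence $\sH^U_k(n)=0$.
\end{proof}

\section{Proof of Theorem \ref{value}}

That arbitrary bands become invertible after stabilization is a statement of the kind studied in \cite{GRW2}. We give a direct proof, based on the homology of configuration spaces.

\subsection*{1st step: moving the foot of a handle}

Fix $\beta$, and choose two points $p_0,p_1$ of the covering surface lying over $\partial S$. Remove two discs from a collar of $S$, near the images of these points, and glue in a tube. Extend the covering so that the tube joins the sheet of $p_0$ to the sheet of $p_1$. This defines an operator $t$ which raises the genus by one and preserves $\beta$.

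For $p_1=p_0$ this operator is $\tau$. We regard $t$ and $\tau$ as endomorphisms of the direct sum, over all genera, of the groups $H_k(\sM^c(S,\beta))$. They commute, since the two composite cobordisms are isomorphic.

\begin{prop}\label{foot}
The endomorphism $(\tau-t)^n$ is zero for $n>2k$.
\end{prop}

\begin{proof}
Let $B$ be the component of a connected covering $\rho$. It is the classifying space of the group $\mathcal D$ of diffeomorphisms of $S$ which fix a collar pointwise and preserve $\rho$. This group acts on the covering surface.

Let $E$ be the bundle of tangent directions of the interior of the covering surface. The space $E$ is \emph{connected}. Let $Y_n\subset E^n$ be the open set of tuples with distinct images in $S$. Let $B_n\to B$ be the homotopy quotient of $Y_n$ by $\mathcal D$, a bundle with fibre $Y_n$.

Given a point of $Y_n$, add an outer collar to $S$. Join each of the $n$ marked points by a tube to a fixed point of this collar near $p_0$, using the direction to parametrize the foot and the sheet to extend the covering. This defines a map $u$ from $B_n$ to the space of coverings in genus higher by $n$.

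Choose points $q_{i,0},q_{i,1}\in E$, for $1\leq i\leq n$, near $p_0$ and $p_1$ respectively, with distinct images in the fixed collar. For $\eta\in\{0,1\}^n$, the tuple $(q_{i,\eta_i})$ defines a section $s_\eta\colon B\to B_n$. Writing $|\eta|=\sum\eta_i$, we have $u_*s_{\eta*}=t^{|\eta|}\tau^{n-|\eta|}$. So for $z\in H_k(B)$,
$$(\tau-t)^nz=u_*\zeta,\qquad\text{where}\quad\zeta=\sum_\eta(-1)^{|\eta|}s_{\eta*}z.$$
We show that $\zeta=0$.

Shrink $S$ into itself by an isotopy supported in the collar, and lift the isotopy to $E$. Let $f_i\colon E^n\to E^n$ apply this shrinking to all coordinates except the $i$-th, and replace the $i$-th by a fixed point lying over the vacated region. The map $f_i$ preserves $Y_n$ and is $\mathcal D$-equivariant, so it acts on $B_n$ over $B$.

As $f_is_\eta$ does not depend on $\eta_i$, we have $f_{i*}\zeta=0$. Hence $\zeta$ is fixed by
$$\Phi=\prod_{i=1}^n(1-f_{i*}).$$
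It is enough to show that $\Phi$ is nilpotent on $H_k(B_n)$. By the Serre spectral sequence, it is enough to show this on $H_j(Y_n)$ for $j\leq k$. Equivalently, we may work with cohomology with coefficients in $\QQ/\ZZ$.

The inclusion $Y_n\subset E^n$ is the pull-back, along a fibre bundle, of the inclusion of the ordered configuration space of the interior of $S$ into its $n$-th power. By Totaro's computation \cite{Tot}, its Leray spectral sequence has
$$E_2^{pq}=\bigoplus_\pi H^p(E_\pi;\QQ/\ZZ)\otimes A_\pi.$$
Here $\pi$ runs over the partitions of $\{1,\dots,n\}$ into $n-q$ blocks. The subspace $E_\pi\subset E^n$ consists of the tuples whose images in $S$ agree within each block. The free abelian group $A_\pi$ is the tensor product, over the blocks, of the top cohomology groups of the corresponding ordered configuration spaces of the plane.

The maps $f_i$ act on this spectral sequence, as in \cite[Sec.~6]{CEF}. Let $\sigma$ be the set of singletons of $\pi$. Then $|\sigma|\geq n-2q$, and $E_\pi=E^\sigma\times E'$ for a space $E'$.

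If $i\notin\sigma$, then $f_i$ kills the summand of $\pi$, because the image of $f_i$ misses $E_\pi$. If $i\in\sigma$, it preserves the summand and acts by collapsing the $i$-th factor $E$ to a point. So on this summand $\prod(1-f_i^*)$ is the projection onto
$$H^p\big((E,\mathrm{pt})^\sigma\times E';\QQ/\ZZ\big)\otimes A_\pi.$$
Since $E$ is connected, this group vanishes for $p<|\sigma|$. If $p+q\leq k$, then $|\sigma|\geq n-2q>2k-2q\geq p$. So the operator is zero on $E_2^{pq}$ for $p+q\leq k$, and it is nilpotent on the abutment in these degrees.
\end{proof}

Now let $g\geq\frac32(k+1)+|G|$. By Theorem \ref{stab}, $\tau$ is invertible on $H_k$ from genus $g$ on. By Proposition \ref{foot}, $\tau^{-1}t$ is unipotent. Hence \emph{$t$ is an isomorphism on $H_k(\sM^c(S,\beta))$}, for every choice of $p_0,p_1$.

\subsection*{2nd step: attaching bands}

After adding base points, we may assume that the band in Theorem \ref{value}(i) is attached just before two base points $b_0,b_1$. Let $y$ be the monodromy of the arc through it. Attach two more bands in the same way, as in Section 4, each with monodromy $y$. We obtain three consecutive maps on the groups $H_k(\sM^c)$, with the appropriate boundary conditions.

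Two consecutive bands form an annulus whose core has trivial monodromy. Attaching this annulus is the same as attaching a tube with one foot near $b_0$ and one near $b_1$. So the composite of any two consecutive maps is an operator $t$. Attaching bands does not lower the genus, so both composites are isomorphisms.

The middle map is therefore both surjective and injective. It follows that the first map is an isomorphism, which proves (i). The case of degree $0$ shows that attaching a band is bijective on components, so (i) also holds for each component separately.

\subsection*{3rd step: group completion}

Let $\sN$ be the disjoint union, over all genera, of the spaces of coverings of a surface with one boundary circle and trivial boundary monodromy. Equivalently, $\sN$ is the moduli space of such surfaces with a map to $BG$ which is constant on the boundary. Boundary connected sum makes $\sN$, up to equivalence, a homotopy commutative monoid.

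The main result of \cite{GRW1}, applied to the tangential structure $BSO(2)\times BG\to BO(2)$, is the isomorphism
$$H_*(\sN)[\pi_0(\sN)^{-1}]\cong H_*\big(\Omega^\infty(MTSO(2)\wedge BG_+)\big).$$
It requires no stability hypothesis.

Thus $H_k$ of a component of the infinite loop space is a filtered colimit of groups $H_k$ of components of $\sN$, along multiplications by elements of $\pi_0(\sN)$. We may start the colimit at any component consisting of connected coverings of genus at least $\frac32(k+1)+|G|$. Each multiplication is then a composite of band attachments, so it is an isomorphism by (i). This proves (ii) for one boundary circle with trivial monodromy.

For general $S$ and $\rho$, attach bands until only one boundary circle remains. Its monodromy lies in $[G,G]$, so attaching further handles makes it trivial. By (i), these operations do not change $H_k$ of the component of $\rho$. This proves (ii), and completes the proof of Theorem \ref{main}. \qed

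\end{document}
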